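\documentclass[12pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oR}{\mathbb{R}}
\newcommand{\oE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\IHX}{\mathrm{IHX}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\bx}{\hspace*{\fill}$\blacksquare$\par\addvspace{4mm}}
\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF SCHRIJVER'S THEOREM ON\\[1mm]
LIE ALGEBRA WEIGHT SYSTEMS FOR 3-GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
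\end{center}

\noindent
{\small{\bf Abstract.}
Every complex metric Lie algebra $\fg$ yields a weight system $\varphi_\fg$ on $3$-graphs.
Using geometric invariant theory, Schrijver proved that a weight system $f$ is of this form, with $\fg$ reductive, exactly when its value $n$ on the vertexless loop is a nonnegative integer and $f$ vanishes whenever $n+1$ edges are antisymmetrized. He also proved that $f$ then determines $\fg$.

We give a short proof that uses no invariant theory.
We adjoin $n$ formal vectors to the diagrams.
Gaussian moments show that their Gram determinant is not nilpotent, so the vectors can be specialized to a basis of a Lie algebra with weight system $f$.
The same moments give uniqueness.\par}

\section{Introduction}

By a {\em $3$-graph} we mean a nonempty connected cubic multigraph with a cyclic order on the three half-edges at each vertex.
The vertexless loop $\bigcirc$ is included, and $\GG$ is the set of $3$-graphs up to isomorphism.
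Functions on $\GG$ are studied in the theory of Vassiliev knot invariants, where Lie algebras supply the main examples (see [1], [4]).

A {\em $k$-legged fixed diagram} is defined like a $3$-graph, except that it may be disconnected or empty and has $k$ additional vertices of degree $1$, its {\em legs}, labeled $1,\ldots,k$.
These diagrams form the set $\FF_k$, and their formal linear combinations form the space $\oC\FF_k$.
To {\em glue} two legs is to delete them and fuse their edges.
For $G,H\in\FF_k$, gluing all pairs of equally labeled legs gives $G\cdot H\in\FF_0$.
We extend any $f:\GG\to\oC$ to $\FF_0$ by taking the product over the components, and then linearly to $\oC\FF_0$.
Call $\tau\in\oC\FF_k$ a {\em relation} of $f$ if $f(\tau\cdot H)=0$ for all $H\in\FF_k$.

Let $Y_{ijk}$ consist of one trivalent vertex joined to legs $i,j,k$, in this cyclic order.
Let $T_{ijkl}$ be the tree with legs $i,j,k,l$ and one inner edge $e$, whose ends have cyclic orders $(i,j,e)$ and $(e,k,l)$.
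For $\pi\in S_k$, let $P_\pi\in\FF_{2k}$ be the matching that joins leg $i$ to leg $k+\pi(i)$ for each $i\in[k]:=\{1,\ldots,k\}$.
Put
\begin{equation}
\begin{aligned}
&\AS:=Y_{123}+Y_{213},\qquad \IHX:=T_{1234}+T_{2314}+T_{3124},\\
&\Delta_k:=\sum_{\pi\in S_k}\sgn(\pi)P_\pi .
\end{aligned}
\end{equation}
Then $f$ is a {\em weight system} if $\AS$ and $\IHX$ are relations of $f$.
(This is the usual definition. Modulo $\AS$, the second relation is the familiar $\mathrm I=\mathrm H-\mathrm X$. As the trees are connected, it does not matter whether the relations are imposed on $\GG$ or on $\FF_0$.)
The {\em $\Delta_k$-equation} is the condition that $\Delta_k$ be a relation of $f$.

All Lie algebras below are complex and finite-dimensional.
A Lie algebra $\fg$ is {\em metric} if it comes with a nondegenerate symmetric bilinear form $\langle.,.\rangle$ for which $c(x,y,z):=\langle[x,y],z\rangle$ is alternating.
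If $b_1,\ldots,b_n$ is a basis of $\fg$ with Gram matrix $B$, the symmetric tensor
\begin{equation}\label{t}
t:=\sum_{i,j=1}^n(B^{-1})_{ij}\,b_i\otimes b_j
\end{equation}
does not depend on the basis.
The weight system $\varphi_\fg$ is defined by $\varphi_\fg(\bigcirc):=n$ and, on any other $3$-graph, by placing $t$ on each edge (one tensor factor on each half-edge) and applying $c$ at each vertex.
In an orthonormal basis, with $c_{ijk}:=c(b_i,b_j,b_k)$, this reads
\begin{equation}\label{phi}
\varphi_\fg(G)=\sum_{\psi:E(G)\to[n]}\ \prod_{v}c_{\psi(e_1)\psi(e_2)\psi(e_3)},
\end{equation}
where $v$ runs over the trivalent vertices and $e_1,e_2,e_3$ are the edges at $v$ in cyclic order.
Finally, $\fg$ is {\em reductive} if each ideal has a complementary ideal; equivalently, if $\fg$ is the direct sum of its center and of simple ideals.

The following is the main result of Schrijver [13].

\bigskip\noindent
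{\bf Theorem.}
{\it
For a weight system $f:\GG\to\oC$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $f=\varphi_\fg$ for some complex reductive metric Lie algebra $\fg$;
\item[\rm(ii)] $n:=f(\bigcirc)$ is a nonnegative integer and $f$ satisfies the $\Delta_{n+1}$-equation.
\end{itemize}
The Lie algebra in {\rm(i)} is unique up to isometric isomorphism.
}

\bigskip
That (i) implies (ii) is immediate: $n=\dim\fg$, and $\Delta_{n+1}$ antisymmetrizes $n+1$ tensor factors, while $\Lambda^{n+1}\fg=0$.
Section \ref{existence} proves the converse and Section \ref{uniqueness} proves uniqueness.

The proof in [13], which builds on the characterization of vertex models in [6], obtains $\fg$ from the first and second fundamental theorems for the orthogonal group, the Reynolds operator, the Nullstellensatz and the closed orbit theorem.
For uniqueness it adds compact real forms, the Stone--Weierstrass theorem and the multiplicativity of normalized weight systems of simple Lie algebras under connected sums.
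Of these tools we keep two.
One is the Nullstellensatz, in a form that is proved below in a few lines.
The other, needed only for uniqueness, is the existence of a compact real form ([9], Theorem 6.11), which we use as follows:
\begin{equation}\label{compact}
\parbox[t]{0.82\textwidth}{each simple Lie algebra has a basis $u_1,\ldots,u_m$ with real structure constants such that its Killing form $K$ satisfies $K(u_i,u_j)=-\delta_{ij}$.}
\end{equation}

Several ideas come from earlier work.
Dividing a space of graphs by the kernel of a pairing is the method of Freedman, Lov\'asz, and Schrijver [7] and of Szegedy [14].
Adjoining a formal basis and then passing to a residue field is how Deligne ([5], \S7) constructs fiber functors, which Meir [12] and Whistler [15] have applied to functions on closed diagrams.
Propositions \ref{model} and \ref{unique} can be viewed as concrete cases of the existence and uniqueness of fiber functors, obtained without constructing a category.
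Proposition \ref{reductive} replaces the degeneration in [13] by a count of edges, similar to the count for vanishing signatures in [2]; its quotient $J^\perp/J$ is familiar from Medina and Revoy [11].
Proposition \ref{kernel} establishes a form of what Cai and Young [3] call quantum-nonvanishing, and Proposition \ref{unique} parallels their converse of the Holant theorem, which they derive from invariant theory.
None of these results is assumed here.
The ingredient that appears to be new is the use of one Gaussian functional, defined in \eqref{mu}, in place of invariant theory in both halves of the proof.

\section{Proof of the theorem: existence}\label{existence}

Let $f$ be a weight system satisfying (ii).
A {\em colored diagram} is a diagram with any number of legs, in which each leg $\ell$ carries a color $\kappa(\ell)\in[n]$ instead of a label.
Colors may be repeated.
One should think of color $i$ as the $i$th vector of a basis that is yet to be found.

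Let $\cA$ be the space of formal linear combinations of colored diagrams.
With disjoint union as product, it is a commutative algebra of countable dimension, whose unit is the empty diagram.
From now on the subscripts of $Y_{ijk}$ and $T_{ijkl}$ are colors.
Let $U_{ij}$ be a single edge whose ends are legs of colors $i$ and $j$, and let
\[
D:=\det\,(U_{ij})_{i,j=1}^n\in\cA .
\]
(If $n=0$, then $D=1$.)
Define a linear function $\mu:\cA\to\oC$ and an ideal $I$ of $\cA$ by
\begin{equation}\label{mu}
\mu(G):=\sum_M f(G_M),\qquad
I:=\{\alpha\in\cA\mid \mu(\alpha\beta)=0\text{ for all }\beta\in\cA\}.
\end{equation}
Here $M$ runs over the perfect matchings on the legs of $G$ that pair legs of equal color, and $G_M$ arises by gluing the pairs in $M$.

Since $f$ is multiplicative, $G-f(G)\in I$ for each $G\in\GG$.
Moreover, if a diagram $L$ has $k$ labeled legs and any number of colored legs, then
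\begin{equation}\label{rel}
\tau\cdot L\in I\quad\text{for each relation $\tau\in\oC\FF_k$ of $f$.}
\end{equation}
Indeed, $\mu((\tau\cdot L)G)=\sum_Mf(\tau\cdot(L\sqcup G)_M)=0$ for each colored diagram $G$.

For a Lie algebra weight system, $\mu$ is a Gaussian expectation.
To see this, let $\fg$ be a metric Lie algebra with orthonormal basis $b_1,\ldots,b_n$, and let $X=(x_{ij})$ be an $n\times n$ matrix of variables.
Extend \eqref{phi} to an algebra homomorphism $p_\fg:\cA\to\oC[X]$ by
\begin{equation}\label{p}
p_\fg(G):=\sum_{\psi:E(G)\to[n]}\ \prod_{v}c_{\psi(e_1)\psi(e_2)\psi(e_3)}\prod_{\text{legs }\ell}x_{\kappa(\ell),\psi(e_\ell)},
\end{equation}
where $e_\ell$ is the edge at $\ell$.
Thus $p_\fg(G)$ is a polynomial function of the vectors $z_i:=\sum_jx_{ij}b_j$, and
\begin{equation}\label{values}
p_\fg(U_{ij})=\langle z_i,z_j\rangle,\quad
p_\fg(Y_{ijk})=\langle[z_i,z_j],z_k\rangle,\quad
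p_\fg(D)=\det(X)^2 .
\end{equation}
Let $\oE$ denote expectation when the $x_{ij}$ are independent real standard normal variables.
The moment $\oE\,x_{ij}^m$ is the number of perfect matchings on $m$ points.
So the expectation of the last product in \eqref{p} counts the matchings $M$ whose pairs agree both in color and in $\psi$-value (the Isserlis--Wick formula [8]).
For fixed $M$, the maps $\psi$ for which $M$ is counted are just the maps $E(G_M)\to[n]$.
Hence
\begin{equation}\label{wick}
\text{if $f=\varphi_\fg$, then $\mu(\alpha)=\oE\,p_\fg(\alpha)$ for all $\alpha\in\cA$.}
\end{equation}

We need the following well-known form of the Nullstellensatz (cf.\ [10]).

\begin{proposition}\label{null}
Let $R$ be a commutative $\oC$-algebra of at most countable dimension, and let $d\in R$ not be nilpotent.
Then $h(d)\neq0$ for some algebra homomorphism $h:R\to\oC$.
\end{proposition}

\pf
The algebra $R[d^{-1}]$ is nonzero.
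Its quotient by a maximal ideal is a field $F\supseteq\oC$ of at most countable dimension, in which $d\neq0$.
Any $y\in F\setminus\oC$ would be transcendental, so the uncountably many elements $(y-\lambda)^{-1}$ with $\lambda\in\oC$ would be linearly independent.
Hence $F=\oC$.
\bx

\begin{proposition}\label{model}
$f=\varphi_\fg$ for some metric Lie algebra $\fg$.
\end{proposition}

\pf
Gluing the legs of a product of edges $U_{ij}$ yields only vertexless loops.
So $\mu(D^k)$ depends on $f$ only through $f(\bigcirc)=n$, and we may compute it from the weight system of the abelian Lie algebra $\oC^n$.
By \eqref{values} and \eqref{wick},
\[
\mu(D^k)=\oE\det(X)^{2k}>0\quad\text{for all $k\geq0$.}
\]
Hence $D$ is not nilpotent in $\cA/I$.
Proposition \ref{null} gives an algebra homomorphism $h:\cA\to\oC$ with $h(I)=0$ and $h(D)\neq0$.
So the symmetric matrix $B:=(h(U_{ij}))$ is nonsingular.
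On a vector space $\fg$ with basis $b_1,\ldots,b_n$ we can therefore define a nondegenerate symmetric form and a bilinear bracket by
\begin{equation}\label{def}
\langle b_i,b_j\rangle:=h(U_{ij}),\qquad
\langle[b_i,b_j],b_k\rangle:=h(Y_{ijk}).
\end{equation}

Let $e$ be an edge of a colored diagram $G$.
Let $G_{ij}$ arise by cutting $e$ in the middle and giving color $i$ to the first new leg and color $j$ to the second.
We show that
\begin{equation}\label{cut}
h(G)=\sum_{i,j=1}^n(B^{-1})_{ij}\,h(G_{ij}).
\end{equation}
In the diagram $G\,U_{11}\cdots U_{nn}$, cut each $U_{rr}$ and label the new legs $r$ and $n+1+r$.
Also cut $e$, and label its first new leg $2n+2$ and its second $n+1$.
Call the result $L$, and consider $\pi\in S_{n+1}$.
If $\pi$ fixes $n+1$, then $P_\pi\cdot L=G\prod_{r\in[n]}U_{r,\pi(r)}$.
Otherwise $\pi(i)=n+1$ and $\pi(n+1)=j$ for some $i,j\in[n]$, and then
$P_\pi\cdot L=G_{ij}\prod_{r\in[n]\setminus\{i\}}U_{r,\pi(r)}$.
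In this case $\pi$ differs by a transposition from the permutation of $[n]$ that sends $i$ to $j$ and agrees with $\pi$ elsewhere.
Summing with signs,
\[
\Delta_{n+1}\cdot L=DG-\sum_{i,j=1}^nD_{ij}G_{ij},
\]
where $D_{ij}$ is the $(i,j)$ cofactor of the matrix $(U_{ij})$.
By \eqref{rel}, $h$ vanishes on this element.
As $h(D_{ij})/h(D)=(B^{-1})_{ij}$ by Cramer's rule and the symmetry of $B$, we obtain \eqref{cut}.

By \eqref{rel}, $h$ also vanishes on $Y_{ijk}+Y_{jik}$ and on $T_{ijkl}+T_{jkil}+T_{kijl}$.
Together with $Y_{ijk}=Y_{jki}$, the first shows that $\langle[x,y],z\rangle$ is alternating.
The second is the Jacobi identity, because \eqref{cut}, applied to the inner edge, gives
\[
h(T_{ijkl})=\sum_{r,s=1}^nh(Y_{ijr})(B^{-1})_{rs}h(Y_{skl})=\langle[[b_i,b_j],b_k],b_l\rangle .
\]
So $\fg$ is a metric Lie algebra, and $\varphi_\fg(\bigcirc)=n=f(\bigcirc)$.

For a $3$-graph $G\neq\bigcirc$, apply \eqref{cut} to each edge of $G$ in turn.
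This places $B^{-1}$ on each edge and leaves a factor $h(Y_{ijk})$ at each vertex.
By \eqref{t} and \eqref{def}, the result is $\varphi_\fg(G)$.
Since $G-f(G)\in I$, we conclude that $f(G)=h(G)=\varphi_\fg(G)$.
\bx

It remains to make $\fg$ reductive.

\begin{proposition}\label{reductive}
$f=\varphi_\fg$ for some reductive metric Lie algebra $\fg$.
\end{proposition}

\pf
Choose a metric Lie algebra $\fh$ of least dimension such that $\varphi_\fh$ and $f$ agree on $\GG\setminus\{\bigcirc\}$.
By Proposition \ref{model}, $\fh$ exists and $\dim\fh\leq n$.
Adding an abelian orthogonal summand changes the weight system only at $\bigcirc$, so it suffices to show that $\fh$ is reductive.

Let $\fa$ be an ideal of $\fh$.
Then $\fa^\perp$, $J:=\fa\cap\fa^\perp$ and $J^\perp$ are ideals, and $J\subseteq J^\perp$.
So $J^\perp/J$ is a metric Lie algebra of dimension $\dim\fh-2\dim J$.
We show that
\begin{equation}\label{reduce}
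\varphi_\fh(G)=\varphi_{J^\perp/J}(G)\quad\text{for each $3$-graph $G\neq\bigcirc$.}
\end{equation}
By minimality this forces $J=0$, so that $\fh=\fa\oplus\fa^\perp$, as required.

Let $a_1,\ldots,a_m\in J^\perp$ represent an orthonormal basis of $J^\perp/J$, and let $t$ be the tensor \eqref{t} of $\fh$.
Then $t-\sum_ia_i\otimes a_i$ is orthogonal to $J^\perp\otimes J^\perp$, and hence lies in $J\otimes\fh+\fh\otimes J$.
So $t$ is the sum of the terms $a_i\otimes a_i$ and of some terms $u\otimes w$ or $w\otimes u$ with $u\in J$.
Expand $\varphi_\fh(G)$ by choosing one of these terms for each edge.
If an edge receives a term of the second kind, direct it toward the end that receives $u$.

Entering and undirected half-edges then carry vectors of $J^\perp$.
Also, $c$ is alternating and $c(J,\fh,J^\perp)=0$, since $J$ is an ideal.
So in a nonzero summand, whenever one half-edge enters a vertex, the other two leave it.
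Thus at each vertex the outdegree is at least twice the indegree.
As outdegrees and indegrees have the same sum, no edge is directed.
The summands without directed edges add up to $\varphi_{J^\perp/J}(G)$, which proves \eqref{reduce}.
\bx

\section{Proof of the theorem: uniqueness}\label{uniqueness}

We keep the notation of Section \ref{existence}.
The ideal $I$ was defined from $f$ alone.
We first show that it consists of precisely those diagram identities that hold in $\fg$.

\begin{proposition}\label{kernel}
If $\fg$ is a reductive metric Lie algebra with $\varphi_\fg=f$, then $\Ker(p_\fg)=I$.
\end{proposition}

\pf
The inclusion $\Ker(p_\fg)\subseteq I$ follows from \eqref{wick}.
For the converse we pick a convenient orthonormal basis; this choice changes $p_\fg$ only by an invertible linear substitution of the variables.

Write $\fg$ as the direct sum of its center and of simple ideals.
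This sum is orthogonal, since $\langle\fs,\fa\rangle=\langle[\fs,\fs],\fa\rangle=\langle\fs,[\fs,\fa]\rangle=0$ for a simple summand $\fs$ and any other summand $\fa$.
By Schur's lemma, the Killing form of $\fs$ equals $-\lambda\langle.,.\rangle$ for some $\lambda\neq0$.
Multiplying the basis in \eqref{compact} by $\sqrt\lambda$ gives an orthonormal basis of $\fs$ whose structure constants lie in $\sqrt\lambda\,\oR$.
On this real line, complex conjugation is multiplication by $|\lambda|/\lambda$.

Combine these bases and an orthonormal basis of the center into a basis $b_1,\ldots,b_n$ of $\fg$.
Let $\lambda_i$ be the value of $\lambda$ for the summand containing $b_i$, with $\lambda_i:=0$ for the center.
Take a polynomial $q(y)=\sum_mq_my^m$ with $q(\lambda_i)=|\lambda_i|/\lambda_i$ whenever $\lambda_i\neq0$.
Since $c_{ijk}=0$ unless $b_i,b_j,b_k$ lie in one simple summand,
\begin{equation}\label{conj}
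\overline{c_{ijk}}=q(\lambda_i)c_{ijk}
\quad\text{and}\quad
\sum_{k,l=1}^nc_{ikl}c_{jkl}=-\tr(\ad b_i\,\ad b_j)=\lambda_i\delta_{ij}.
\end{equation}
The last sum is the value of a {\em digon}: two vertices joined by two parallel edges, with the cyclic orders shown by the subscripts.
So inserting a chain of $m$ digons in the first half-edge at a vertex turns the factor $c_{ijk}$ of that vertex into $\lambda_i^mc_{ijk}$.
By \eqref{conj}, the linear combination of these insertions with coefficients $q_m$ turns it into $\overline{c_{ijk}}$.

Now let $\alpha\in I$.
Conjugate the coefficients of $\alpha$, and then make this replacement at each trivalent vertex of each diagram in $\alpha$.
This gives $\beta\in\cA$ such that $p_\fg(\beta)(X)=\overline{p_\fg(\alpha)(X)}$ for all real $X$.
By \eqref{wick},
\[
0=\mu(\alpha\beta)=\oE\,|p_\fg(\alpha)|^2 .
\]
So the polynomial $p_\fg(\alpha)$ vanishes on $\oR^{n\times n}$, and hence is zero.
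\bx

\begin{proposition}\label{unique}
If $\fg$ and $\fg'$ are reductive metric Lie algebras with $\varphi_\fg=\varphi_{\fg'}=f$, then there is an isometric isomorphism $\fg\to\fg'$.
\end{proposition}

\pf
Both algebras have dimension $n$.
By Proposition \ref{kernel}, $p_\fg$ and $p_{\fg'}$ embed $R:=\cA/I$ in polynomial rings $\oC[X]$ and $\oC[X']$.
Let $F$ be the field of fractions of $R$, and consider the natural homomorphism
\[
S:=\oC[X]\otimes_R\oC[X']\ \longrightarrow\ \oC(X)\otimes_F\oC(X').
\]
The ring on the right is nonzero, being a tensor product of nonzero vector spaces over $F$, and $p_\fg(D)\otimes1$ is a unit in it.
So this element is not nilpotent in $S$.
By Proposition \ref{null}, some algebra homomorphism $S\to\oC$ does not vanish on it.

On the two factors of $S$, this homomorphism is evaluation at points $z=(z_1,\ldots,z_n)\in\fg^n$ and $z'=(z'_1,\ldots,z'_n)\in(\fg')^n$.
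They satisfy $p_\fg(D)(z)\neq0$ and $p_\fg(\alpha)(z)=p_{\fg'}(\alpha)(z')$ for all $\alpha\in\cA$.
By \eqref{values},
\[
\langle z_i,z_j\rangle=\langle z'_i,z'_j\rangle
\quad\text{and}\quad
\langle[z_i,z_j],z_k\rangle=\langle[z'_i,z'_j],z'_k\rangle
\]
for all $i,j,k$, and the common Gram matrix is nonsingular.
So $z$ and $z'$ are bases, and the linear map $z_i\mapsto z'_i$ preserves both the form and the bracket.
\bx

This completes the proof of the theorem.

\section*{References}
{\small
\begin{itemize}
\item[{[1]}] D. Bar-Natan,
On the Vassiliev knot invariants,
{\em Topology} 34 (1995) 423--472.

\item[{[2]}] J.-Y. Cai, H. Guo, T. Williams,
A complete dichotomy rises from the capture of vanishing signatures,
{\em SIAM Journal on Computing} 45 (2016) 1671--1728.

\item[{[3]}] J.-Y. Cai, B. Young,
Vanishing signatures, orbit closure, and the converse of the Holant theorem,
arXiv:2509.10991, 2025.

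\item[{[4]}] S. Chmutov, S. Duzhin, J. Mostovoy,
{\em Introduction to Vassiliev Knot Invariants},
Cambridge University Press, Cambridge, 2012.

\item[{[5]}] P. Deligne,
Cat\'egories tannakiennes,
in: {\em The Grothendieck Festschrift, Volume II},
Birkh\"auser, Boston, 1990, pp. 111--195.

\item[{[6]}] J. Draisma, D. Gijswijt, L. Lov\'asz, G. Regts, A. Schrijver,
Characterizing partition functions of the vertex model,
{\em Journal of Algebra} 350 (2012) 197--206.

\item[{[7]}] M.H. Freedman, L. Lov\'asz, A. Schrijver,
Reflection positivity, rank connectivity, and homomorphism of graphs,
{\em Journal of the American Mathematical Society} 20 (2007) 37--51.

\item[{[8]}] L. Isserlis,
On a formula for the product-moment coefficient of any order of a normal frequency distribution in any number of variables,
{\em Biometrika} 12 (1918) 134--139.

\item[{[9]}] A.W. Knapp,
{\em Lie Groups Beyond an Introduction}, second edition,
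Birkh\"auser, Boston, 2002.

\item[{[10]}] S. Lang,
Hilbert's Nullstellensatz in infinite-dimensional space,
{\em Proceedings of the American Mathematical Society} 3 (1952) 407--410.

\item[{[11]}] A. Medina, Ph. Revoy,
Alg\`ebres de Lie et produit scalaire invariant,
{\em Annales Scientifiques de l'\'Ecole Normale Sup\'erieure} (4) 18 (1985) 553--561.

\item[{[12]}] E. Meir,
Interpolations of monoidal categories and algebraic structures by invariant theory,
arXiv:2105.04622, 2021.

\item[{[13]}] A. Schrijver,
On Lie algebra weight systems for 3-graphs,
{\em Journal of Pure and Applied Algebra} 219 (2015) 4597--4606; arXiv:1412.6923.

\item[{[14]}] B. Szegedy,
Edge coloring models and reflection positivity,
{\em Journal of the American Mathematical Society} 20 (2007) 969--988.

\item[{[15]}] W. Whistler,
Mixed partition functions are exactly the graph parameters of exponentially bounded edge-connection rank,
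arXiv:2607.27198, 2026.
\end{itemize}
}

\end{document}
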